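\documentclass[twocolumn]{jpsj2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}

\title{Field-induced Griffiths singularities in the $H$-$T$ diagram of a three-dimensional diluted Ising antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{The existence of Griffiths singularities at nonzero field $H$ is proved for a 3D site-diluted layered Ising antiferromagnet. For every concentration $0<c<1$, the Yang-Lee zeros pinch a whole interval of real fields. This holds at all temperatures below the Curie point of one layer, and up to the N\'eel temperature $T_N$ of the pure crystal when the intraplanar and interplanar couplings $J$ and $J'$ are equal. The singular set does not depend on $c$, tends to $|H|\le 2J'$ as $T\to0$, and is empty above $T_N$. The overlap of the magnetization patterns at two fields is non-analytic on this set for every $c$. Below the percolation threshold, except for a set of $c$ of Hausdorff dimension zero, the magnetization curve is smooth and fails to be analytic exactly on this set.}

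\kword{Griffiths phase, diluted antiferromagnet, Yang-Lee zeros, random magnet}

\begin{document}
\maketitle

\section{\label{intro}Introduction}
A diluted magnet contains arbitrarily large regions of every composition. Griffiths \cite{Griffiths} showed that in a ferromagnet such regions make the magnetization non-analytic even in the paramagnetic phase. The Lee-Yang circle theorem confines this singularity to $H=0$. A diluted antiferromagnet is different in three respects. Its pure parent stays ordered in a finite field, the uniform field acts as a random field \cite{Fishman}, and there is no circle theorem.

The subject of this paper is the Griffiths region in the $H$-$T$ diagram of such a system. Three lines of earlier work lead to it. The first is experimental. Binek and Kleemann \cite{Binek1,Binek2} proposed a field-induced Griffiths phase in FeCl$_2$ and Fe$_{0.47}$Zn$_{0.53}$F$_2$. Suzuki et al.\ \cite{Suzuki} determined the $H$-$T$ diagram of Ni$_{0.8}$Mg$_{0.2}$(OH)$_2$. They took broad peaks of the absorption $\chi''$ and of the irreversibility as a sign of a Griffiths phase for $T_N(c,H)\le T\le T_N(c=1,H=0)$. A phenomenological treatment of antiferromagnets has been given recently by Mukherjee \cite{Mukherjee}. The second is the rigorous theory of Griffiths singularities. It covers the zero-field singularity of ferromagnets \cite{Griffiths,Suto}, the smoothness of quenched averages \cite{Dreifus}, slow relaxation \cite{Alexander}, and a toy pinning model \cite{Giacomin}. The third is the study of zeros on general graphs of bounded degree \cite{Bencs,deBoer,Peters}, where finite trees are used to produce prescribed effective fields. Zeros are then obtained from exponentially branching trees, which do not fit into a 3D lattice.

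We know of no proof that a diluted antiferromagnet on a 3D lattice has Griffiths singularities at $H\ne0$ and $T>0$. The argument of Griffiths does not carry over directly. The two N\'eel states of a pure region have the same bulk magnetization, so that a change of $H$ does not drive the region from one to the other.

Here we prove that these singularities exist and fill intervals of $H$. The rare regions that we use are antiferromagnetic (AF) films with two kinds of small trees on one surface. The trees can be tuned so that the film has a first-order transition in $H$ arbitrarily close to any prescribed field in its ordered range. It follows that the zeros pinch a whole interval for every $c$, including $c=0.8$. We bound the singular region from outside, and find that the inner and outer bounds coincide as $T\to0$. We then show which observables are singular. The statement on the magnetization itself is restricted to $c$ below the percolation threshold.

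\section{\label{back}Background: model and Griffiths set}
Each site $x=(x_1,x_2,x_3)$ of $\mathbb Z^3$ is occupied independently with probability $c$ by a spin $\sigma_x=\pm1$. The energy of a finite set $C$ of occupied sites is
\begin{equation}
E=-J\sum_{\parallel}\sigma_x\sigma_y+J'\sum_{\perp}\sigma_x\sigma_y-H\sum_x\sigma_x ,
\label{eq:E}
\end{equation}
with $J,J'>0$. The first sum runs over the nearest-neighbor bonds of $C$ inside the layers $x_3=\mathrm{const}$, and the second over those between layers. This is the simplest model of a diluted metamagnet. The pure crystal saturates at $H=2J'$ when $T=0$. We put $\beta=1/T$ and write $Z_C(H)$ for the partition function.

In the variables $s_x=(-1)^{x_3}\sigma_x$ the system is a ferromagnet in a staggered field. Its critical temperature for $c=1$ and $H=0$ is $T_N$. The Curie point of one layer is $T_{2D}=2J/\ln(1+\sqrt2)$. We define
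\[
T_*=T_N\ \ (J=J'),\qquad T_*=T_{2D}\ \ (J\ne J').
\]

A \emph{cluster} is a finite connected subset of $\mathbb Z^3$. The probability that a given cluster $C$ is a connected component of the occupied sites is $P_C=c^{|C|}(1-c)^{|\partial C|}$, where $\partial C$ is its outer boundary. The \emph{Griffiths set} $\G(T)$ consists of the real fields $H_1$ such that every complex neighborhood of $H_1$ contains a zero of $Z_C$ for some cluster $C$. It is closed, symmetric under $H\to-H$, and independent of $c$.

Let $f(H,c)$ be the thermodynamic limit of $\ln Z$ per lattice site, and let $M=T\,\partial f/\partial H$. Let $m_0(H)$ be the thermal average of $\sigma_0$, with $m_0=0$ if the origin is vacant. The overlap of the magnetization patterns at two fields is the disorder average
\begin{equation}
q(H,H')=[\,m_0(H)\,m_0(H')\,]_{av}.
\end{equation}
Any measurable choice of Gibbs states may be made on an infinite component. The site percolation threshold is denoted by $p_c$ ($\approx0.31$).

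\section{\label{proc}Theoretical procedure}
The proofs use the following known results. The letters $K$ and $b$ denote positive constants which may change from line to line.

(i) \textit{Correlation inequalities}. In the variables $s$ there are a largest and a smallest Gibbs state, $\mu^+$ and $\mu^-$. They coincide exactly when the Gibbs state is unique. They are periodic if the system is, and each periodic Gibbs state defines a tangent plane to the pressure as a function of the fields \cite{FV}. Ding, Song and Sun \cite{DSS} proved that, for a ferromagnet in arbitrary fields, the change of $\langle s_v\rangle$ when the spins of a set $S$ are switched from $-$ to $+$ is at most its value in zero field. Above the critical temperature, the Griffiths inequality and the sharpness of the transition \cite{ABF} bound the latter by $Ke^{-br}$. Here $r$ is the distance from $v$ to $S$, and the bound is uniform in the set of occupied sites.

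(ii) \textit{Bond variables}. Given the spins, a bond with $s_x=s_y$ is opened independently with probability $1-e^{-2\beta J}$ (intraplanar) or $1-e^{-2\beta J'}$ (interplanar). All other bonds are closed. In zero field the bonds follow the random-cluster measure \cite{Grimmett}. Let $Q$ be a cube of side $2k$ and $Q'$ the concentric cube of side $4k$. For $J=J'$ and $T<T_N$, the theorems of Pisztora \cite{Pisztora} and Bodineau \cite{Bodineau} give the following estimate (see \S3.1 of ref.~\citen{DGR}). With probability tending to 1 as $k\to\infty$, uniformly in the boundary condition on $Q'$, an open cluster of $Q$ touches all its faces and contains every open path of $Q$ of diameter at least $k$.

(iii) \textit{Chessboard estimate} \cite{FILS,Biskup}. Let a periodic system be cut into $n$ equal tiles by planes of sites, with an even number of tiles in each periodic direction. Let the measure be reflection positive for these planes. An event of one tile which is symmetric under the reflections then occurs in $m$ given tiles with probability at most $P_{all}^{m/n}$, where $P_{all}$ is the probability that it occurs in all tiles.

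(iv) \textit{Zeros}. If a sequence of partition functions has no zeros in a disc centered on the real axis, the limit of $\ln Z$ per site is analytic on its real diameter \cite{YL}. We also use Ruelle's theorem \cite{Ruelle}. Give a bond $e$ the weight $\alpha_e$ when its spins differ and 1 otherwise, and give a down spin the weight $z$. Let $r_e$ be the smallest modulus of a root of $1+2\alpha_ez+z^2$. Then the partition function does not vanish when $|z|<\prod_{e\ni x}r_e$ for all sites $x$.

(v) \textit{Approximation theory}. By Bernstein's theorem, a function on a compact interval $I$ is analytic if and only if its Chebyshev coefficients are $O(e^{-\gamma m})$ for some $\gamma>0$. It then extends holomorphically to an open ellipse around $I$ which depends only on $I$ and $\gamma$. The two-constants theorem \cite{Ransford} concerns compact subsets $E$ and $D$ of a bounded domain $\Omega$, where $E$ has positive logarithmic capacity. It gives $\theta>0$ such that every bounded holomorphic function $h$ obeys
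\begin{equation}
\sup_D|h|\le(\sup_E|h|)^{\theta}(\sup_\Omega|h|)^{1-\theta}.
\label{eq:two}
\end{equation}

\section{\label{result}Result}
\subsection{\label{resA}Griffiths set and singular observables}
\begin{theorem}
(i) For every $T<T_*$ there is $H_0(T)>0$ such that $[-H_0,H_0]\subset\G(T)$.

(ii) For every $0<\delta<2J'$ there is $T_\delta>0$ such that $[-2J'+\delta,2J'-\delta]\subset\G(T)$ for $T<T_\delta$.

(iii) For every $T$, $\G(T)\subset[-H_+,H_+]$, where
\[
H_+=T\,\mathrm{arccosh}\,(e^{2J'/T})\le2J'+T\ln2 .
\]

(iv) $\G(T)$ is empty for $T>T_N$.
\end{theorem}

\begin{theorem}
Let $T>0$ be fixed.

(i) For every $c$, $f$ is analytic in $H$ outside $\G(T)$.

(ii) For every $0<c<1$ and $H_1\in\G(T)$, the zeros of a typical sample have positive density per site in every disc around $H_1$, and $q$ is not analytic at $(H_1,H_1)$.

(iii) There is a set $\mathcal N(T)$ of zero logarithmic capacity, hence of Hausdorff dimension zero, with the following property. For $0<c<p_c$ and $c\notin\mathcal N(T)$, $M$ is infinitely differentiable in $H$, and the set where it is not analytic is exactly $\G(T)$.
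\end{theorem}

Parts (i) and (ii) of Theorem 1 are the main result. They are proved in \S\ref{resB}--\ref{resD}. The outer bounds are derived in \S\ref{resE}, and Theorem 2 in \S\ref{resF} and \S\ref{resG}.

\subsection{\label{resB}Effective field $u_{ij}(H)$}
Let $k\ge7$ be odd. The \emph{film} is the set $|x_1|\le2k$. Its \emph{ports} are the surface sites $(2k,kn_2,kn_3)$ with integer $n_2,n_3$. A port is of type $A$ if $n_3$ is even and of type $B$ otherwise. The two types lie on opposite AF sublattices.

To a port we attach a tree $\Gamma_{ij}$ in its own layer. In coordinates $(x_1,x_2)$ measured from the port, the tree has three parts:
\begin{itemize}
\item the stem $(1,0)$ and the junction $(2,0)$;
\item a chain, made of the first $i$ sites of the path $(2,1),(2,2),(2,3),(3,3),(4,3),\dots$;
\item a comb, made of the sites $(2+n,0)$ for $1\le n\le j$, each with one leaf at $(2+n,(-1)^n)$.
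\end{itemize}
These sites have no bonds other than those of the tree and the bond to the port. Trees at different ports do not touch. The decorated film is therefore a possible pattern of occupied sites.

Summing over a spin in a total field $y$ gives its intraplanar neighbor the field
\[
g(y)=T\,\mathrm{artanh}\,(t\tanh\beta y),\qquad t=\tanh\beta J .
\]
The function $g$ is odd, with $0<g'\le t$ and $|g|<J$. A chain of $i$ sites produces the field $v_i(H)$, where $v_0=0$ and $v_{i+1}=g(H+v_i)$. After its leaves are summed out, a comb is a chain in the field $\tilde H=H+g(H)$. The whole tree thus contributes a smooth term to the free energy and exerts on the port the field
\begin{equation}
u_{ij}(H)=g\Bigl(H+g\bigl(H+v_i(H)+v_j(\tilde H)\bigr)\Bigr).
\label{eq:u}
\end{equation}
For $H>0$ we have $v_i\le tH/(1-t)$ and $\tilde H\le2H$, so that
\begin{equation}
0<u_{ij}(H)\le\min\{J,\ 3H/(1-t)\}
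\label{eq:ubound}
\end{equation}
for all $i$ and $j$.

\begin{lemma}
At any $T$, the simple zeros of the functions $u_{i+1,j}-u_{i,j+1}$ are dense in $H>0$.
\end{lemma}

\textit{Proof}. The transfer matrix $e^{\beta J\sigma\sigma'+\beta H\sigma'}$ of the chain has two positive eigenvalues. Their ratio is
\[
\lambda=\frac{1-e^{-4\beta J}}{\bigl(\cosh\beta H+\sqrt{\sinh^2\beta H+e^{-4\beta J}}\,\bigr)^2}.
\]
Thus $a(H)=-\ln\lambda$ is positive, analytic, and strictly increasing in $|H|$. Diagonalization gives
\[
e^{2\beta v_i}=\frac{A_++B_+\lambda^i}{A_-+B_-\lambda^i},
\]
where $A_\pm$ and $B_\pm$ are analytic in $H$, and $A_\pm>0$ by the Perron-Frobenius theorem. Put $D_i=e^{2\beta(v_{i+1}-v_i)}-1$. Then
\[
D_i=\frac{\lambda^i(1-\lambda)(A_+B_--A_-B_+)}{(A_-+B_-\lambda^{i+1})(A_++B_+\lambda^i)} .
\]
For $H>0$ the sequence $v_i$ is strictly increasing, so that $D_i>0$ and $A_+B_-\neq A_-B_+$. It follows that $\ln D_i+ia$ and its $H$-derivative are bounded as $i\to\infty$, uniformly on compact subsets of $H>0$.

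The ratio $R(H)=a(\tilde H)/a(H)$ is analytic on the real line. It equals 1 at $H=0$ and exceeds 1 for $H>0$. Hence it is not constant, and the points $H_*>0$ with $R'(H_*)\ne0$ are dense. Take such a point, and let $i,j\to\infty$ with $i/j\to R(H_*)$. Then
\[
\frac1j\ln\frac{D_i(H)}{D_j(\tilde H)}\ \longrightarrow\ a(H)\,[R(H)-R(H_*)]
\]
near $H_*$, together with the first derivative. The limit has a simple zero at $H_*$. For large $i$ and $j$ the left side therefore has a simple zero $H_1$ as close to $H_*$ as we wish. Then $H_1$ is also a simple zero of
\[
[v_{i+1}(H)-v_i(H)]-[v_{j+1}(\tilde H)-v_j(\tilde H)] .
\]
By eq.~(\ref{eq:u}) and $g'>0$, the function $u_{i+1,j}-u_{i,j+1}$ is a positive smooth multiple of this expression. $\square$

\subsection{\label{resC}N\'eel order of the film}
We next consider the film without trees, with an extra field $u$ acting on $\sigma$ at every port.

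\begin{lemma}
The film has $\mu^+\ne\mu^-$ in each of the following cases.

(a) $T<T_*$, $k$ is large enough, and $|H|$ and $|u|$ are small enough, depending on $T$ and $k$.

(b) $|H|\le2J'-\delta$, $|u|\le J$, $k$ is large enough, and $T$ is small enough, depending on $\delta$ and $k$.
\end{lemma}

\textit{Proof}. Make the film periodic in $x_2$ and $x_3$, with a period $L$ divisible by $8k$, and add the bond variables of \S\ref{proc}(ii). Reflections in the planes $x_2\in k\mathbb Z$ and $x_3\in k\mathbb Z$ preserve the ports and the parity of the layers. Given the variables in the reflecting planes, the two halves are independent mirror images. The measure is therefore reflection positive.

A \emph{block} is a cube $Q_y$ of side $2k$ with center $y=(0,kn_2,kn_3)$. Two blocks are adjacent if their centers differ by $ke_2$ or $ke_3$. The blocks fall into four classes according to the parities of $n_2$ and $n_3$. Each class has $n=(L/2k)^2$ members, one in each tile of a tiling of the film. We shall give each block a label $X_y\in\{-1,0,1\}$, determined inside the block by a reflection-symmetric rule which is odd in $s$. The labels will have two properties:
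\begin{itemize}
\item[(P1)] adjacent blocks never have labels $+1$ and $-1$;
\item[(P2)] the probability that all blocks of a class have label 0 is at most $\zeta^n$, where $\zeta$ is as small as we wish.
\end{itemize}

These properties imply the lemma. By the chessboard estimate, any $m$ given blocks have label 0 with probability at most $\zeta^{m/4}$. If $X_yX_{y'}\ne1$, then by (P1) one of the two labels is 0, or the two blocks are separated by blocks with label 0. The Peierls count on the two-dimensional torus of blocks \cite{Biskup} gives
\[
P(X_yX_{y'}\ne1)\le1/10
\]
for all $y$, $y'$ and $L$, once $\zeta$ is below an absolute constant. Since $k$ is odd, the translation of $\sigma$ by $ke_3$ is a symmetry which reverses $s$. Hence $\langle X_{y+ke_3}\rangle=-\langle X_y\rangle$, and so $|\langle X_y\rangle|\le0.1$, while $\langle X_yX_{y'}\rangle\ge0.8$. For disjoint blocks the labels are independent given the spins, and their conditional means are local functions of the spins. A limit state for $L\to\infty$ thus has correlations which do not decay. It is not extremal, and so $\mu^+\ne\mu^-$.

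\textit{Labels in case (b)}. Put $X_y=\pm1$ if more than $3/4$ of the sites of $Q_y$ have $s=\pm1$, and $X_y=0$ otherwise. Adjacent blocks share more than half of their sites, which gives (P1).

Let $X_y=0$ and $l=2k+1$. There are at least $3l^6/8$ ordered pairs of sites in $Q_y$ with opposite $s$. Join each pair by changing the three coordinates in turn. A given bond is used by at most $l^4/2$ pairs. Hence at least $3l^2/4\ge3k^2$ bonds of $Q_y$ have $s_x\ne s_{x'}$.

Now share the field $H$ of each site equally between its two interplanar bonds. Relative to a N\'eel configuration, each bond with $s_x\ne s_{x'}$ then costs at least $\gamma=\min\{2J,\delta\}$, and the other bonds cost nothing. A bond belongs to at most four blocks of one class. There are four ports and $N_k=4k^2(4k+1)$ sites per tile, and the port energy of a N\'eel configuration is zero. Thus (P2) holds with
\[
\zeta=2^{N_k}\exp[-\beta(3\gamma k^2/4-4J)] .
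\]
We choose $k$ with $3\gamma k^2/4>4J$ and then take $T$ small.

\textit{Labels in case (a)}. We define good blocks below, each with a distinguished open cluster. The label of a good block is the value of $s$ on this cluster, and the other blocks have label 0.

For $J=J'$ a block is good if the event of \S\ref{proc}(ii) occurs in it. The distinguished cluster of one block crosses its overlap with an adjacent block by a path of diameter at least $k$. This gives (P1).

For $T<T_{2D}$ and any $J'$, put $w=\lfloor\sqrt k\rfloor$ and impose two conditions. First, in each layer of the block, every $2k\times w$ and $w\times2k$ rectangle is crossed in the long direction by open intraplanar bonds. These crossings form one cluster in each layer. Second, the clusters of any two successive layers are joined by an open bond of the block. Adjacent blocks share a layer or a rectangle, which gives (P1).

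We estimate the probability of these conditions in zero field, given the bonds outside the concentric cube $Q'_y$ of side $4k$. The bonds of a layer dominate the free planar random-cluster measure on the corresponding square of $Q_y'$. The dual of this measure is subcritical, with exponential decay \cite{Grimmett}. The first condition therefore fails with probability $O(k^3e^{-b\sqrt k})$. When it holds, the clusters of two successive layers face each other at no fewer than $\sqrt k$ sites, since $\sqrt k$ disjoint crossings in one layer meet a transverse crossing in the next. Given all other bonds, an interplanar bond is open with probability at least $\tanh\beta J'$. So the second condition fails with probability at most $2k(1-\tanh\beta J')^{\sqrt k}$.

For both definitions, a block in zero field is bad with conditional probability at most $\varepsilon_k$, where $\varepsilon_k\to0$. A class contains $n/16$ blocks with disjoint cubes $Q'_y$. The fields $H$ and $u$ change the energy by at most $N_k|H|+4|u|$ per tile. Thus (P2) holds with
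\[
\zeta=\varepsilon_k^{1/16}\exp[2\beta(N_k|H|+4|u|)] .
\]
We choose $k$ large and then take $|H|$ and $|u|$ small. $\square$

\subsection{\label{resD}Jump of the magnetization}
Attach $\Gamma_{i+1,j}$ to every $A$ port and $\Gamma_{i,j+1}$ to every $B$ port. Write $u_A=u_{i+1,j}$ and $u_B=u_{i,j+1}$.

\begin{lemma}
Let $H_1$ be a simple zero of $u_A-u_B$. Suppose that the film has $\mu^+\ne\mu^-$ at $H=H_1$ and $u=u_A(H_1)$. Then the uniform magnetization of the decorated film jumps at $H_1$, and $H_1\in\G(T)$.
\end{lemma}

\textit{Proof}. Take the unit cell spanned by $ke_2$ and $2ke_3$, which contains one port of each type. Let $p(H,u_A,u_B)$ be the limit of $\ln Z$ per cell for the film with independent fields on the two types of port. For the decorated film this limit is
\[
\varphi(H)=p\bigl(H,u_A(H),u_B(H)\bigr)+\psi(H),
\]
where the contribution $\psi$ of the trees is smooth.

In the states $\mu^\pm$ at $(H_1,u,u)$, let $M^\pm$ be the moment of the film per cell, and let $m_A^\pm$ and $m_B^\pm$ be the averages of $\sigma$ at the ports. The translation by $ke_3$ exchanges $A$ and $B$ and reverses $s$. It therefore exchanges $\mu^+$ and $\mu^-$, so that
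\[
M^+=M^-,\qquad m_B^\pm=m_A^\mp .
\]

Moreover $m_A^+\ne m_A^-$. To see this, couple the two states so that $s^+\ge s^-$. The mean of a spin is the mean of the hyperbolic tangent of $\beta$ times its local field, which is strictly increasing in each neighboring $s$. If the two configurations agree almost surely at one site, they must therefore agree at its neighbors, and hence everywhere. This would give $\mu^+=\mu^-$.

The tangent planes at $(H_1,u,u)$ yield
\begin{align*}
\varphi(H)\ge{}&p(H_1,u,u)+\psi(H)+\beta M^\pm(H-H_1)\\
&+\beta m_A^\pm[u_A(H)-u]+\beta m_B^\pm[u_B(H)-u],
\end{align*}
with equality at $H_1$. The slopes of these two smooth lower bounds at $H_1$ differ by
\begin{equation}
\beta\,(m_A^+-m_A^-)\,[u_A'(H_1)-u_B'(H_1)]\ne0 .
\end{equation}
The convex function $\varphi$ thus has a kink at $H_1$. It is the limit of $\ln Z_C$ per cell along a sequence of clusters $C$, namely square pieces of the decorated film. By \S\ref{proc}(iv), every disc around $H_1$ contains a zero of one of these $Z_C$. $\square$

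We can now prove Theorem 1(i) and (ii). By eq.~(\ref{eq:ubound}), Lemma 2 applies with $u=u_{ij}(H)$ for all $i$ and $j$ at once. It does so on an interval $0<H<H_0(T)$ in case (a), and on $0<H<2J'-\delta$ in case (b). By Lemmas 1 and 3, a dense subset of this interval lies in $\G(T)$. Since $\G(T)$ is closed and symmetric, both assertions follow.

\subsection{\label{resE}Outer bounds}
We apply Ruelle's theorem with $z=e^{-2\beta H}$. An intraplanar bond has $\alpha_e=e^{-2\beta J}<1$ and $r_e=1$. An interplanar bond has $\alpha_e=e^{2\beta J'}$ and $r_e=\exp(-\mathrm{arccosh}\,\alpha_e)$. A site has at most two interplanar bonds. Hence $Z_C\ne0$ for $\mathrm{Re}\,H>H_+$, which proves Theorem 1(iii).

Part (iv) combines \S\ref{proc}(i) with an induction of the type due to Dobrushin and Shlosman \cite{DS}. We give it because the system is not translation invariant. Fix $T>T_N$ and a real $H_1$. In any finite set of occupied sites, let the spins of a subset $F$ be free and fix the others to a configuration $\tau$. Let $Z_F^\tau$ be the partition function formed from the terms of eq.~(\ref{eq:E}) which contain a free spin. We claim that there are $\varepsilon,\rho>0$ such that, for $|H-H_1|<\rho$, $Z_F^\tau(H)$ is nonzero, and the flip of one fixed spin multiplies $Z_F^\tau(H)/Z_F^\tau(H_1)$ by $e^\eta$ with $|\eta|\le\varepsilon$.

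We use induction on $|F|$, the case $F=\emptyset$ being trivial. The sum over one free spin writes $Z_F^\tau(H)$ as two nonzero terms whose phases differ by at most $\varepsilon+2\beta\rho<\pi$. So it does not vanish.

Next let $\tau$ and $\tau'$ differ at $v$, and fix $r\ge2$. Divide $F$ into the sets $B$, $S$ and $O$ at maximum-norm distance less than, equal to and greater than $r$ from $v$. If $B$ is empty, the flip has no effect. Otherwise
\[
Z_F^\tau(H)=\sum_\xi W(\xi,H)\,Z_B^{\tau,\xi}(H),
\]
where $\xi$ is the configuration on $S$. The factor $W$ consists of $Z_O^{\tau,\xi}$ and the remaining terms on $S$, and does not depend on the spin at $v$. We apply the induction hypothesis to $O$, flipping the spins of $\xi$ one at a time. This shows that $W(\xi,H)/W(\xi,H_1)$ is a constant times $e^{\eta(\xi)}$, with $|\eta(\xi)|\le(\varepsilon+2\beta\rho)|S|$. Also $Z_B(H)/Z_B(H_1)=1+O(\rho r^3)$.

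The ratio $Y(\xi)=Z_B^{\tau,\xi}(H_1)/Z_B^{\tau',\xi}(H_1)$ is proportional to the odds of the spin at $v$, when that spin is set free and $\xi$ is given. These odds are bounded away from 0 and $\infty$. By \S\ref{proc}(i), the relative variation of $Y$ with $\xi$ is at most $Ke^{-br}$. Let $\langle\cdot\rangle$ be the average over $\xi$ with weight $W(\xi,H_1)Z_B^{\tau',\xi}(H_1)$. If $|\eta(\xi)|\le1/10$, the multiplier that we have to bound is
\begin{align*}
&\frac{\langle Ye^{\eta}\rangle}{\langle Y\rangle\langle e^{\eta}\rangle}+O(\rho r^3)\\
&\qquad=1+O\bigl(r^2e^{-br}(\varepsilon+\rho)\bigr)+O(\rho r^3).
\end{align*}
We choose $r$ so large that the first error is at most $\varepsilon/4$ for $\rho\le\varepsilon$. We then choose $\varepsilon$ so small that $|\eta(\xi)|\le1/10$, and finally $\rho$ so small that the second error is at most $\varepsilon/4$. This completes the induction. With all spins free it gives $H_1\notin\G(T)$.

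\subsection{\label{resF}Density of zeros and $q(H,H')$}
The partition function of a finite sample is the product of those of its clusters. Theorem 2(i) therefore follows from \S\ref{proc}(iv). If $H_1\in\G(T)$, any disc around $H_1$ contains a zero of some $Z_C$. By the ergodic theorem, isolated copies of $C$ occur with density $P_C>0$, and each contributes this zero.

Suppose next that $q$ is analytic at $(H_1,H_1)$. Let $\nabla$ be the finite difference in the field at $H_1$. For each cluster $C$ containing the origin,
\[
\nabla_H^n\nabla_{H'}^n\,q=[(\nabla^nm_0)^2]_{av}\ge P_C\,(\nabla^nm_0^C)^2 ,
\]
where $m_x^C$ is the average of $\sigma_x$ in the isolated cluster. Let the step of $\nabla$ tend to zero. The Cauchy estimate for $q$ gives
\[
|\partial_H^nm_0^C(H_1)|^2\le K\,(n!)^2\rho^{-2n}/P_C ,
\]
with $\rho>0$ independent of $C$. By translation, every $m_x^C$ is holomorphic in $|H-H_1|<\rho$. So is $Z_C'/Z_C=\beta\sum_xm_x^C$. Hence no $Z_C$ vanishes in this disc, and $H_1\notin\G(T)$. This proves Theorem 2(ii).

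\subsection{\label{resG}$M(H)$}
For $M$ itself, the singular terms of different clusters might cancel. We exclude this by continuation in $c$, following the method of Bernstein and Siciak for separately analytic functions \cite{Siciak}. For $c<p_c$,
\begin{equation}
f(H,c)=\sum_{C\ni0}P_C\,\frac{\ln Z_C(H)}{|C|},
\label{eq:f}
\end{equation}
and the size of the cluster at the origin has an exponential tail \cite{AN,AB}. The $n$th derivative of $\ln Z_C$ at real $H$ is $O(|C|^n)$. Hence $f$ is infinitely differentiable.

Fix $c_1<p_c$ and a compact interval $I$ which meets $\G(T)$. On $I$ the ratios $\ln Z_C/|C|$ are uniformly bounded. We have $|\partial C|\le6|C|$. Moving $c$ from a point of $(0,c_1]$ to a nearby complex value thus multiplies $|P_C|$ by at most $e^{\varepsilon|C|}$, with $\varepsilon$ as small as we wish. Near $c=0$ the series converges because the number of clusters grows at most exponentially with their size. As in Kesten's argument \cite{Kesten}, eq.~(\ref{eq:f}) is therefore holomorphic in $c$ on a bounded domain $\Omega\supset[0,c_1]$, and is bounded there uniformly in $H\in I$. The same is true of the Chebyshev coefficients $h_m(c)$ of $f(\cdot,c)$ on $I$, uniformly in $m$.

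For each integer $\ell\ge1$ define the compact set
\[
E_\ell=\{c\in[0,c_1]:\ |h_m(c)|\le\ell e^{-m/\ell}\ \text{for all }m\}.
\]
Suppose that $E_\ell$ has positive capacity. Equation (\ref{eq:two}) then gives $|h_m(c)|\le Ke^{-\theta m/\ell}$ on a small disc $|c|\le c_2$. Write $f=\sum_nc^nf_n(H)$. By the Cauchy estimate, the Chebyshev coefficients of $f_n$ are at most $Kc_2^{-n}e^{-\theta m/\ell}$. All the $f_n$ thus extend holomorphically to one and the same ellipse around $I$.

Since $I$ meets $\G(T)$, some $Z_C$ has a zero in this ellipse. Let $n$ be the smallest size of such a cluster. From eq.~(\ref{eq:f}),
\[
f_n=\frac1n\sum_{C\ni0,\ |C|=n}\ln Z_C+\cdots ,
\]
where the omitted terms are multiples of $\ln Z_C$ with $|C|<n$. They are holomorphic in the ellipse. The derivative $f_n'$ therefore has a pole there, with a positive residue. This is a contradiction, and so $E_\ell$ has zero capacity.

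Let $\mathcal N(T)$ be the union of the sets $E_\ell$ over all $\ell$, all rational $c_1<p_c$, and all intervals $I$ with rational ends which meet $\G(T)$. This countable union has zero capacity. If $c<p_c$ and $M$ is analytic at a point of $\G(T)$, then $f$ is analytic on one of these intervals, and $c\in\mathcal N(T)$ by Bernstein's theorem. Together with part (i), this proves Theorem 2(iii).

\section{\label{dis}Discussion}
\subsection{\label{disA}$H$-$T$ phase diagram}
The features of the singular region are as follows. (i) It contains a segment of the $H$ direction at every $T<T_*$, in contrast to the single point $H=0$ of a ferromagnet. (ii) Its sections tend to $|H|\le2J'$ as $T\to0$, which is the whole AF range of the pure crystal. (iii) For $J=J'$ its highest temperature is exactly $T_N$. (iv) It is the same for all $0<c<1$. The Griffiths phase is the part of it in which the diluted system is paramagnetic. For $c<p_c$ this is the whole region.

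The exact boundary at intermediate temperatures is not determined here, and our $H_0(T)$ is not explicit. For $J\ne J'$ the range $T_{2D}\le T\le T_N$ is left open. Only the block estimate of \S\ref{proc}(ii) is missing there. The authors of refs.~\citen{Bodineau} and \citen{DGR} indicate that their results extend to finite-range couplings, but we have not used such an extension.

The transition of the undiluted antiferromagnet in a field is the subject of recent work by Jiang and Lang \cite{Jiang}. We claim no novelty for the stability of N\'eel order as such, and the outer bounds in \S\ref{resE} are applications of known theorems. The new step is the tuning of lattice trees in Lemmas 1 and 3, which turns N\'eel order into first-order transitions at a dense set of uniform fields.

\subsection{\label{disB}Griffiths phase}
The rare regions in the proof are ferrimagnets with a compensation field. The trees favor one N\'eel state just below $H_1$ and the other just above it. For a fixed pair of trees a finite film gives a rounded step in $M(H)$, which sharpens as the area grows. A random sample contains all pairs of trees and all areas.

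This gives a rigorous basis, within the model of eq.~(\ref{eq:E}), to the field-induced Griffiths phase proposed for Ni$_{0.8}$Mg$_{0.2}$(OH)$_2$ \cite{Suzuki}. It also sets a limit. The same authors mention a peak above $T_N(c=1,H=0)$ in pure Ni(OH)$_2$. By Theorem 1(iv), no static Griffiths singularity of this model can occur at such a temperature.

Three limitations should be stated. First, at $c=0.8$ we have proved the pinching of the zeros and the singularity of $q$, but not the non-analyticity of $M$. The expansion (\ref{eq:f}) omits the infinite component, and we cannot exclude a cancellation by it. Second, the singularities come from very rare clusters, and the theorems do not estimate the height of the observed peaks in $\chi''$. Third, the model has no competing exchange, and so it does not describe the reentrant and spin glass phases of the compound.

\section{Conclusion}
The $H$-$T$ diagram of the 3D diluted layered Ising antiferromagnet contains a region in which Yang-Lee zeros pinch every real field, at every concentration $0<c<1$. This region fills the AF field range of the pure crystal as $T\to0$ and does not extend above $T_N$. The two-field overlap is singular throughout it. For almost every $c<p_c$ the magnetization curve is smooth but nowhere analytic there. The extension of the last statement to percolating samples remains open.

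\end{document}
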